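\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sph}{\mathbb S}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\ko}{\mathit{ko}}
\newcommand{\ku}{\mathit{ku}}
\newcommand{\KO}{\mathit{KO}}
\newcommand{\KU}{\mathit{KU}}
\newcommand{\BP}{\mathit{BP}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\MO}{\mathit{MO}}
\newcommand{\MSO}{\mathit{MSO}}
\newcommand{\MSpin}{\mathit{MSpin}}
\newcommand{\MString}{\mathit{MString}}
\newcommand{\BO}{B\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
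\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\String}{\mathrm{String}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\colim}{colim}

\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exm}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Arbitrary twists and twisted string bordism]{Adams spectral sequences for arbitrary twists, and twisted string bordism in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Debray and Yu computed the input to the Adams spectral sequence for $\ku$, $\ko$, and $\tmf$ twisted by certain low-degree cohomology classes, and deduced the $E_2$-page for twisted string bordism in degrees $15$ and below. We remove the restriction on the twist from the first result and the restriction on the degree from the second. At the prime $2$, the $E_2$-page for twisted string bordism is Ext over $\cA(2)$ of an explicit module, and the tensor product formula that holds for spin bordism is false. As applications, we show that the twisted Ando-Hopkins-Rezk orientation is surjective in degree $n$ for every twisted space if and only if $n\le 19$, and that string bordism has no twisted Anderson-Brown-Peterson splitting.
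\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Most computations of string bordism groups rest on the isomorphism
\begin{equation}\label{Htmf}
H^*(\tmf;\Z/2)\cong\cA\otimes_{\cA(2)}\Z/2,
\end{equation}
which lets one run the Adams spectral sequence over the finite subalgebra $\cA(2)=\langle\Sq^1,\Sq^2,\Sq^4\rangle$ of the Steenrod algebra $\cA$. Questions about anomalies in string theory call for twisted string bordism, often with twists that no vector bundle induces. Debray-Yu~\cite{DY23} showed that the simplification survives for such twists, and likewise for $\ku$ and $\ko$; see~\cite{Deb23,BDDM23,DKS26} for related computations.

Their results have two limits. The twist must have a special form, and for string bordism the degree must be at most $15$, since past that point $\MString$ and $\tmf$ differ. In this paper we remove the first limit for $\ku$, $\ko$, and $\tmf$, and the second for $\MString$. It turns out that $2$-primary twisted string bordism can be computed over $\cA(2)$ in every degree, but that from degree $20$ on it departs from the pattern set by spin bordism.

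\subsection*{Statement of results}
A \emph{twist} of an $E_\infty$-ring spectrum $R$ is a map $f\colon X\to B\GL_1(R)$. Its Thom spectrum $M^Rf$ is an $R$-module~\cite{ABGHR14}, and Baker-Lazarev's Adams spectral sequence~\cite{BL01} computes $\pi_*(M^Rf)^\wedge_p$ from the module $H_R^*(M^Rf;\Z/p)\coloneqq\pi_{-*}\Map_R(M^Rf,H\Z/p)$. For $R=H\Z$, $\ku$, $\ko$, and $\tmf$, the main theorem of~\cite{DY23} determines this module when $f$ factors through $\BO/B\SO$, $\BO/B\Spin^c$, $\BO/B\Spin$, or $\BO/B\String$, respectively. Debray-Yu call these \emph{fake vector bundle twists}. Our first result covers every twist, including the higher twists of $K$-theory.

\begin{thm*}[Theorem~\ref{all_twists}]
Every twist $f$ of $\tmf$ has Stiefel-Whitney classes $w_1(f),\dots,w_7(f)$, uniquely extending those of spherical fibrations, and $\cA(2)$ acts on $H^*_\tmf(M^\tmf f;\Z/2)=H^*(X;\Z/2)U$ by
\[
\Sq^n(Ux)=\sum_{i+j=n}Uw_i(f)\Sq^j(x),\qquad n\le 7.
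\]
There are corresponding formulas for every twist of $H\Z$, $\ku$, and $\ko$, and for every twist of $\tmf$ at the prime $3$, orientable or not.
\end{thm*}

For string bordism, let $\cK\coloneqq\BO/B\String$ and $P\coloneqq H^*(\cK;\Z/2)$. A map $g\colon X\to\cK$ defines twisted groups $\Omega^\String_*(X,g)$, $\tmf_*(X,g)$, and $\ko_*(X,g)$. Let $\partial_k$ be the derivation of $H^*(\BO;\Z/2)$ with $\partial_kw_n=w_{n-k}$, and put
\[
\cW\coloneqq\ker\partial_8\cap\ker\partial_{12}\cap\ker\partial_{14}\cap\bigcap_{n\ge4}\ker\partial_{2^n-1}.
\]
This is a polynomial algebra over $P$, on explicit generators of degrees $16,20,22,23,24,\dots$ (Proposition~\ref{W_gens}). Our main theorem is the following.

\begin{thm*}[Theorem~\ref{main}]
Let $X$ have finite type and let $g\colon X\to\cK$. There is a natural isomorphism of $\cA$-modules
\[
H^*(M^{\MString}g;\Z/2)\cong\cA\otimes_{\cA(2)}\bigl(H^*(X;\Z/2)\otimes_P\cW U\bigr).
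\]
In all degrees, the Adams spectral sequence therefore has signature
\[
E_2^{s,t}=\Ext^{s,t}_{\cA(2)}\bigl(H^*(X;\Z/2)\otimes_P\cW U,\Z/2\bigr)\Longrightarrow\Omega^\String_{t-s}(X,g)^\wedge_2.
\]
\end{thm*}

Below degree $16$ this module is Debray-Yu's. Theorem~\ref{odd} gives a counterpart at every odd prime, again in all degrees. It is less explicit, because the tensor product has to be derived.

When $X$ is a point, the existence of such a change of rings is due to Pengelley~\cite{Pen83}, following Bahri-Mahowald~\cite{BM80}. For twisted spin bordism it is due to Hebestreit-Joachim~\cite{HJ20}, who showed that the Anderson-Brown-Peterson splitting~\cite{ABP67} respects twists. From that splitting Debray-Yu obtain an $E_2$-page for twisted spin bordism in all degrees: one tensors their module for $\ko$ with a fixed $\cA(1)$-module. They leave out string bordism because $\MString$ has not been split. Our proof uses no splitting, and our applications show that none of the required kind exists.

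\begin{enumerate}
\item Devalapurkar~\cite{Dev19} proved that the Ando-Hopkins-Rezk orientation $\sigma\colon\MString\to\tmf$ is surjective on homotopy groups. We show that
\[
\sigma\colon\Omega^\String_n(X,g)\longrightarrow\tmf_n(X,g)
\]
is surjective for all $(X,g)$ if and only if $n\le19$ (Theorems~\ref{low} and~\ref{twenty}). For $n\le18$ the left-hand group is $2$-locally $\tmf_n(X,g)\oplus\ko_{n-16}(X,g)$.
\item The string analogue of Debray-Yu's tensor product formula gives the wrong $E_2$-page, already for $X=K(\Z,4)$ (Corollary~\ref{no_product}).
\item If a summand of $\MString_{(2)}$ is compatible with twists by $H^4(-;\Z)$, then its rational homotopy groups either vanish or grow faster than any polynomial (Theorem~\ref{no_split}). This excludes $\tmf$ and its versions with level structure.
\end{enumerate}

It is conjectured that $\sigma$ splits $2$-locally as a map of spectra; see~\cite{LS19,Dev20}. We do not settle that conjecture. We show only that a splitting cannot respect twists. We also do not treat twists of $\MString$ that fail to factor through $\cK$.

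\subsection*{Outline}
In \S\ref{s:twists} we set up twisted string bordism and compute its cohomology. In \S\ref{s:little} we treat arbitrary twists of $H\Z$, $\ku$, $\ko$, and $\tmf$. We study $\cW$ in \S\ref{s:W}, prove the main theorem in \S\ref{s:main}, and turn to odd primes in \S\ref{s:odd}. The applications are in \S\ref{s:apps}.

\section{Twists and their Thom spectra}\label{s:twists}

Cohomology has $\Z/2$ coefficients unless we say otherwise. A space has \emph{finite type} if it is equivalent to a CW complex with finitely many cells in each dimension. A map is \emph{$n$-connected} if it is bijective on $\pi_k$ for $k<n$ and surjective on $\pi_n$.

\subsection{Local systems}
A \emph{local system} on $X$ is a functor $\cF$ from the fundamental $\infty$-groupoid of $X$ to spectra. A twist $f$ of $R$ classifies a local system with fiber $R$, whose colimit is $M^Rf$~\cite{ABGHR14}. We use two standard facts. First, $H^*(\colim\cF)$ is an $H^*(X)$-module, naturally in $\cF$, and the Cartan formula holds for this action. Second, colimits preserve connectivity. So a fiberwise $n$-connected map induces an $n$-connected map of colimits, and $\pi_{\le n}\colim\cF$ depends only on $\tau_{\le n}\cF$.

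\subsection{Twists of string bordism}
The space $\cK=\BO/B\String$ is the Postnikov truncation $\tau_{\le 4}\BO$, and the quotient map $\kappa\colon\BO\to\cK$ is an $8$-connected infinite loop map. Taking the Thom spectrum of the universal bundle over each homotopy fiber of $\kappa$ gives a local system $\cL$ on $\cK$ with fiber $\MString$. It is classified by an infinite loop map $\cK\to B\GL_1(\MString)$ whose composite with $\kappa$ is induced by the $J$-homomorphism; see~\cite{Bea17}, \cite[\S2.2]{HJ20}, and~\cite[\S1.2]{DY23}.

Thus for $g\colon X\to\cK$, the spectrum $M^\MString g=\colim g^*\cL$ is the ordinary Thom spectrum of the homotopy pullback $X\times_\cK\BO\to\BO$. Its homotopy groups are $\Omega^\String_*(X,g)$.\footnote{We put structures on stable normal bundles. Replacing $g$ by $-g$ passes to the tangential convention.} Base change along the $E_\infty$-orientations $\sigma\colon\MString\to\tmf$ and $\MString\to\MSpin\to\ko$~\cite{AHR10} defines $M^\tmf g$ and $M^\ko g$, with homotopy groups $\tmf_*(X,g)$ and $\ko_*(X,g)$.

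\begin{exm}\label{universal}
Let $g_4\colon K(\Z,4)=B\Spin/B\String\to\cK$ be the natural map. Then $M^\MString g_4=\MSpin$, and the fundamental class of $K(\Z,4)$ pulls back to $\lambda=p_1/2\in H^4(B\Spin;\Z)$. We write
\[
T\coloneqq M^\tmf g_4=\tmf\wedge_\MString\MSpin.
\]
\end{exm}

Let $\alpha(n)$ be the number of ones in the binary expansion of $n$. The next lemma repackages a calculation of Stong~\cite{Sto63}.

\begin{lem}\label{stong}
The map $\kappa^*\colon P\to H^*(\BO)$ is injective, and $P$ is polynomial on classes $\theta_k$, one for each $k\ge1$ with $\alpha(k-1)\le2$, such that $\theta_k\equiv w_k$ modulo decomposables. For $X$ of finite type and $g\colon X\to\cK$, there is a natural isomorphism of $\cA$-modules
\begin{equation}\label{EM}
H^*(M^\MString g)\cong H^*(X)\otimes_PH^*(\MO).
\end{equation}
\end{lem}

\begin{proof}
By Serre's calculation, the cohomology of $K(\Z/2,1)\times K(\Z/2,2)\times K(\Z,4)$ is polynomial with one generator in each degree $k$ such that $\alpha(k-1)\le2$. By the Serre spectral sequence, this bounds the dimension of $P$ from above in each degree.

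The image of $\kappa^*$ contains $w_1$, $w_2$, and $w_4$, and is closed under Steenrod squares. Modulo decomposables $\Sq^iw_k\equiv\binom{k-1}{i}w_{k+i}$, so the image contains a class $\theta_k\equiv w_k$ whenever $\alpha(k-1)\le2$. These classes are algebraically independent, so they attain the upper bound. This proves the first claim, and shows that $H^*(\BO)$ is free over $P$.

The fibration $\kappa$ is principal with connected fiber, so the Eilenberg-Moore spectral sequence for $X\times_\cK\BO$ converges. By freeness it is concentrated on the zero line, and the Thom isomorphism gives~\eqref{EM}.
\end{proof}

\section{Computing the input to the Adams spectral sequence}

\subsection{Arbitrary twists of $H\Z$, $\ku$, $\ko$, and $\tmf$}\label{s:little}
We first recall what we need from~\cite[\S2.2, \S2.3]{DY23}. Let $H=H\Z/2$. For $R=H\Z$, $\ku$, $\ko$, and $\tmf$, forgetting $R$-linearity identifies $H_R^*H$ with the subalgebra $\cA(0)$, $\langle Q_0,Q_1\rangle$, $\cA(1)$, or $\cA(2)$ of $\cA$, respectively. For any twist $f$, the module $H_R^*(M^Rf)$ is free over $H^*(X)$ on a Thom class $U$, and the Cartan formula holds. For $X$ of finite type, the natural map
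\begin{equation}\label{extended}
\cA\otimes_{H_R^*H}H_R^*(M^Rf)\longrightarrow H^*(M^Rf)
\end{equation}
is an isomorphism, by induction over cells from~\eqref{Htmf} and its analogues (see~\cite{Mat16} for~\eqref{Htmf}). At the prime $3$, the algebra $\cA^\tmf$ of $\tmf$-linear operations is generated by primitive lifts of $\beta$ and $\cP^1$.

Stable spherical fibrations have Stiefel-Whitney classes $w_i\in H^i(B\GL_1(\Sph))$. They also have a Wu class $q\in H^4(B\GL_1(\Sph);\Z/3)$, defined on the orientation cover by $\cP^1U=Uq$.

\begin{thm}\label{all_twists}
Let $R$ be $H\Z$, $\ku$, $\ko$, or $\tmf$, and let $m$ be $1$, $1$, $3$, or $7$, respectively. The classes $w_1,\dots,w_m$ extend uniquely from $B\GL_1(\Sph)$ to $B\GL_1(R)$. So does $c\coloneqq\Sq^1w_2$ when $R=\ku$, and so does $q$ when $R=\tmf$. Let $f\colon X\to B\GL_1(R)$ be any map, and pull these classes back to $X$.
\begin{enumerate}
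\item In $H_R^*(M^Rf)=H^*(X)U$, for $n\le m$,
\[
\Sq^n(Ux)=\sum_{i+j=n}Uw_i\Sq^j(x).
\]
\item If $R=\ku$, then in addition $Q_1(Ux)=U\bigl((c+w_1^3)x+Q_1(x)\bigr)$.
\item If $R=\tmf$, then $H^*_\tmf(M^\tmf f;\Z/3)=H^*(X;(\Z/3)_{w_1})U$, with coefficients twisted by $w_1$, and
\[
\beta(Ux)=U\beta(x),\qquad\cP^1(Ux)=U\bigl(qx+\cP^1(x)\bigr).
\]
\end{enumerate}
\end{thm}

\begin{proof}
For $\theta\in H_R^*H$, write $\theta U=Uw_\theta$. The class $w_\theta$ is natural in $f$, so it comes from $B\GL_1(R)$, and by the Cartan formula it is enough to identify it there. If $f$ lifts to $f'\colon X\to B\GL_1(\Sph)$, then $M^Rf=R\wedge M^\Sph f'$ and $H_R^*(M^Rf)=H^*(M^\Sph f')$, with $\theta$ acting through $\cA$. So $w_\theta$ restricts on $B\GL_1(\Sph)$ to the classical characteristic class. This is $w_n$ for $\theta=\Sq^n$, and $\Sq^1w_2+w_1^3$ for $\theta=Q_1=\Sq^1\Sq^2+\Sq^2\Sq^1$. Hence the mod $2$ extensions exist, and (1) and (2) follow once we know they are unique.

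The unit $\Sph\to R$ is $m$-connected; for $\tmf$ see~\cite[Chapter 13]{DFHH14}. So $B\GL_1(\Sph)\to B\GL_1(R)$ is $(m+1)$-connected, and induces an isomorphism on cohomology through degree $m$ with any coefficients. This leaves only $c$. The first three homotopy groups of $B\GL_1(\ku)$ are $\Z/2$, $0$, and $\Z$, so $H^3(B\GL_1(\ku))$ has dimension at most $2$. It contains $w_1^3$ and $w_{Q_1}$, whose restrictions to $\BO$ are linearly independent. Restriction is therefore injective in degree $3$.

For (3), let $\widetilde X\to X$ be the double cover classified by $w_1$. The pullback $\widetilde f$ of $f$ lifts to the universal cover of $B\GL_1(\tmf)$, over which there is a mod $3$ Thom class $U$. There $\beta U=0$ because $H^1$ vanishes, and $\cP^1U=Uq$ by the argument above. The deck transformation sends $U$ to $-U$. Since $M^\tmf f=(M^\tmf\widetilde f)_{h\Z/2}$, the module we want consists of the invariants in $H^*(\widetilde X;\Z/3)U$. These are the classes $Ux$ with $x$ in the $(-1)$-eigenspace, which is $H^*(X;(\Z/3)_{w_1})$.
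\end{proof}

For $g\colon X\to\cK$ we write $M_\tmf(g)$ for the $\cA(2)$-module $H^*_\tmf(M^\tmf g)$. Its classes $w_i$ are the pullbacks of $w_i\in H^i(\cK)\cong H^i(\BO)$. This is the module of~\cite{DY23}, whose classes $a$, $t(d)$, and $\delta$ correspond to $w_1$, $w_2$, and $w_4$.

\subsection{The algebra $\cW$}\label{s:W}

\begin{defn}
For $k\ge1$, let $\partial_k$ be the derivation of $H^*(\BO)=\Z/2[w_1,w_2,\dots]$ with $\partial_kw_n=w_{n-k}$, where $w_0=1$ and $w_n=0$ for $n<0$. Let
\[
D\coloneqq\{8,12,14\}\cup\{2^n-1: n\ge4\},\qquad\cW\coloneqq\bigcap_{k\in D}\ker\partial_k.
\]
\end{defn}

We will show that $H^*(\MO)$ is induced from the $\cA(2)$-module $\cW U$. Since $H^*(\MO)$ is free over $\cA$, it is induced from many $\cA(2)$-submodules. The reason for choosing this one is that it is also a $P$-submodule, so it can be carried through~\eqref{EM}. The strategy of finding a copy of $H_*(\tmf)$ or $H_*(\ko)$ in the homology of a Thom spectrum and dividing it out is that of Pengelley~\cite{Pen83} and Stolz~\cite[\S5]{Sto92}. We carry it out using an identity of power series, which we state at every prime for later use.

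Let $\Lambda$ be a commutative $\Z/p$-algebra. Let $\mathbf S(\Lambda)=x+x^2\Lambda[[x]]$, and let $\mathbf G(\Lambda)\subset\mathbf S(\Lambda)$ be the group, under composition, of series of the form $\sum_i\xi_ix^{p^i}$. For $b\in\mathbf S(\Lambda)$, define $s_k(b)\in\Lambda$ and $\ell(b)\in\mathbf G(\Lambda)$ by
\[
\frac{xb'(x)}{b(x)}=\sum_{k\ge0}s_k(b)x^k,\qquad\ell(b)=\sum_{n\ge0}s_{p^n-1}(b)\,x^{p^n}.
\]
We have $s_0=1$. Writing formally $b(x)=x\prod_j(1-r_jx)$ gives $s_k=-\sum_jr_j^k$ for $k\geq1$, so $s_{pk}=s_k^p$.

\begin{lem}\label{residue}
For $b\in\mathbf S(\Lambda)$ and $\gamma\in\mathbf G(\Lambda)$, we have $\ell(b\circ\gamma)=\gamma^{-1}\circ\ell(b)$.
\end{lem}

\begin{proof}
Let $h=\sum_i\zeta_ix^{p^i}$ be the compositional inverse of $\gamma$. Since $s_k(b)=\Res x^{-k}\,db/b$ and residues are invariant under change of variable,
\[
s_{p^n-1}(b\circ\gamma)=\Res h(x)^{1-p^n}\,db/b.
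\]
In characteristic $p$ we have $(h(x)/x)^{-p^n}\in1+x^{p^n}\Lambda[[x]]$, so $h(x)^{1-p^n}\equiv x^{-p^n}h(x)$ modulo $x\Lambda[[x]]$. The form $db/b$ has a simple pole, so the difference contributes no residue. Therefore
\[
s_{p^n-1}(b\circ\gamma)=\sum_{i=0}^n\zeta_i\,s_{p^n-p^i}(b)=\sum_{i=0}^n\zeta_i\,s_{p^{n-i}-1}(b)^{p^i},
\]
which is the coefficient of $x^{p^n}$ in $h\circ\ell(b)$.
\end{proof}

\begin{prop}\label{MO_induced}
The subspace $\cW U\subset H^*(\MO)$ is an $\cA(2)$-submodule, and the induced map $\cA\otimes_{\cA(2)}\cW U\to H^*(\MO)$ is an isomorphism.
\end{prop}

\begin{proof}
Write $H_*(\MO)=\Z/2[b_1,b_2,\dots]$, where $b_n$ comes from $\widetilde H_{n+1}(\MO(1))$. Put $b(x)=x+b_1x^2+b_2x^3+\cdots$ and $s_k=s_k(b)$. Under the Thom isomorphism, $s_k$ is a primitive element of $H_k(\BO)$, because logarithmic derivatives turn products into sums. The pairing $\langle w_k,s_k\rangle$ is the coefficient of $b_1^k$ in $s_k$, which is $1$. So the transpose of multiplication by $s_k$ is a derivation sending $w_n$ to $w_{n-k}$. That is, if $\Delta$ is the Whitney coproduct,
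\begin{equation}\label{transpose}
\partial_k=(\mathrm{id}\otimes s_k)\circ\Delta.
\end{equation}
Hence $\cW U$ is the annihilator $I^\perp$ of the ideal
\[
I=(s_k:k\in D)=(s_1^8,s_3^4,s_7^2,s_{15},s_{31},\dots).
\]
Let $I_0=(s_1,s_3,s_7,s_{15},\dots)$.

The rings $H_*(\MO)$ and $\cA_*=\Z/2[\xi_1,\xi_2,\dots]$ corepresent $\mathbf S$ and $\mathbf G$. Let $\psi\colon H_*(\MO)\to\cA_*\otimes H_*(\MO)$ be the transpose of the action of $\cA$. By Milnor's formula~\cite{Mil58} for the action on $\MO(1)=\mathbb{RP}^\infty$, the ring map $\psi$ corepresents $(\gamma,b)\mapsto b\circ\gamma$. The quotient Hopf algebra
\[
\cA(2)_*=\cA_*/(\xi_1^8,\xi_2^4,\xi_3^2,\xi_4,\xi_5,\dots)
\]
corepresents a subgroup $\mathbf G_2\subset\mathbf G$. The quotients of $H_*(\MO)$ by $I_0$ and by $I$ corepresent $\mathbf S_0=\{b:\ell(b)=x\}$ and $\mathbf S_2=\{b:\ell(b)\in\mathbf G_2\}$.

By Lemma~\ref{residue}, the action map $\mathbf G\times\mathbf S_0\to\mathbf S$ is bijective, with inverse $b\mapsto(\ell(b)^{-1},b\circ\ell(b))$, and it carries $\mathbf G_2\times\mathbf S_0$ onto $\mathbf S_2$. By the Yoneda lemma, $\psi$ induces isomorphisms
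\[
H_*(\MO)\cong\cA_*\otimes H_*(\MO)/I_0,\qquad H_*(\MO)/I\cong\cA(2)_*\otimes H_*(\MO)/I_0.
\]
Dually, $H^*(\MO)$ is the free $\cA$-module on the subspace $I_0^\perp$, and $\cW U$ is the free $\cA(2)$-submodule generated by the same subspace. Both claims follow.
\end{proof}

Next we give generators for $\cW$. Let $\mathrm{AH}(t)$ be the mod $2$ reduction of the Artin-Hasse series $\exp(\sum_it^{2^i}/2^i)$. Define the Witt vector coordinates $e_n\in H^n(\BO)$ by
\begin{equation}\label{witt}
1+w_1t+w_2t^2+\cdots=\prod_{n\ge1}\mathrm{AH}(e_nt^n).
\end{equation}
Then $e_n\equiv w_n$ modulo decomposables. Let
\[
\overline D\coloneqq\{2^ik:k\in D,\ i\ge0\}=\{2^a-2^b:a\ge4,\ a>b\ge0\}.
\]
Every $n\in\overline D$ has $\alpha(n-1)\ge3$.

\begin{prop}\label{W_gens}
The algebra $\cW$ contains $P$. It is the polynomial algebra over $P$ on the classes $w_n^2$ for $n\in\overline D$ and the classes $e_n$ for $n\notin\overline D$ with $\alpha(n-1)\ge3$:
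\[
\cW=P[w_8^2,\ e_{20},\ e_{22},\ e_{23},\ w_{12}^2,\ e_{26},\ e_{27},\ w_{14}^2,\ \dots].
\]
\end{prop}

\begin{proof}
Let $k\in D$. By Lemma~\ref{stong}, every element of $P$ of degree $k$ is decomposable, so the primitive class $s_k$ pairs trivially with $P$. Since $\kappa$ is a map of $H$-spaces, $\Delta P\subset P\otimes P$. So $\partial_kP=0$ by~\eqref{transpose}.

Squares lie in $\cW$ because the $\partial_k$ are derivations. Taking the logarithmic derivative of~\eqref{witt} with respect to $\partial_k$ gives
\[
t^k=\sum_{n\ge1}\sum_{i\ge0}e_n^{2^i-1}(\partial_ke_n)\,t^{2^in}.
\]
By induction on $n$, it follows that $\partial_ke_n=0$ unless $n=2^ik$ for some $i\geq 0$. So $e_n\in\cW$ for $n\notin\overline D$.

The classes $\theta_k$, the listed $e_n$, and the $w_n$ for $n\in\overline D$ together form a system of polynomial generators of $H^*(\BO)$. So the proposed generators span a polynomial subalgebra of $\cW$. If $\chi(t)$ is the Poincar\'e series of $H^*(\BO)$, this subalgebra has Poincar\'e series
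\[
\chi(t)\prod_{n\in\overline D}(1+t^n)^{-1}=\chi(t)\prod_{k\in D}(1-t^k).
\]
The algebra $\cA$ is free over $\cA(2)$, on a basis with Poincar\'e series $\prod_{k\in D}(1-t^k)^{-1}$. By Proposition~\ref{MO_induced}, the displayed series is therefore that of $\cW$.
\end{proof}

\subsection{Proof of the main theorem}\label{s:main}

\begin{defn}
For $g\colon X\to\cK$, let $M_\String(g)\coloneqq H^*(X)\otimes_P\cW U$, with $\cA(2)$ acting by the Cartan formula.
\end{defn}

By Proposition~\ref{W_gens}, this module is free over $H^*(X)$ on the monomials in $w_8^2,e_{20},e_{22},\dots$, multiplied by $U$. The action on these generators is given by the Wu formula in $H^*(\BO)$. The submodule $H^*(X)U$ is $M_\tmf(g)$, and it is all of $M_\String(g)$ below degree $16$.

\begin{thm}\label{main}
Let $X$ have finite type and let $g\colon X\to\cK$. There is a natural isomorphism of $\cA$-modules
\[
\cA\otimes_{\cA(2)}M_\String(g)\overset\cong\longrightarrow H^*(M^\MString g).
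\]
Consequently the Adams spectral sequence, which converges strongly, has signature
\[
E_2^{s,t}=\Ext^{s,t}_{\cA(2)}(M_\String(g),\Z/2)\Longrightarrow\Omega^\String_{t-s}(X,g)^\wedge_2.
\]
\end{thm}

By~\eqref{EM}, the isomorphism is the case $L=H^*(X)$ of the following lemma. The description of the $E_2$-page then follows by change of rings, and convergence holds because $M^\MString g$ is connective and of finite type.

\begin{lem}\label{shear}
Let $L$ be a $P$-module with an action of $\cA$ satisfying the Cartan formula. Then the inclusion of $\cW U$ induces an isomorphism
\[
\cA\otimes_{\cA(2)}(L\otimes_P\cW U)\overset\cong\longrightarrow L\otimes_PH^*(\MO).
\]
\end{lem}

\begin{proof}
For any $\cA$-module $L'$, the shearing isomorphism for Hopf algebras and Proposition~\ref{MO_induced} show that the inclusion induces an isomorphism
\begin{equation}\label{shear_eq}
\cA\otimes_{\cA(2)}(L'\otimes\cW U)\cong L'\otimes(\cA\otimes_{\cA(2)}\cW U)\cong L'\otimes H^*(\MO).
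\end{equation}
The module $L\otimes_PH^*(\MO)$ is the cokernel of the $\cA$-linear map
\[
L\otimes P\otimes H^*(\MO)\longrightarrow L\otimes H^*(\MO),\qquad l\otimes a\otimes z\longmapsto la\otimes z-l\otimes az.
\]
Since $P\subset\cW$, this restricts to an $\cA(2)$-linear map $L\otimes P\otimes\cW U\to L\otimes\cW U$, whose cokernel is $L\otimes_P\cW U$. Apply~\eqref{shear_eq} with $L'=L\otimes P$ and with $L'=L$, and use that $\cA\otimes_{\cA(2)}(-)$ preserves cokernels.
\end{proof}

\subsection{Odd primes}\label{s:odd}
In this subsection $p$ is odd, cohomology has $\Z/p$ coefficients, and $\cA_p$ is the mod $p$ Steenrod algebra. The $p$-local twisted homology groups of $(X,g)$ are the $\Z/2$-coinvariants of those of the double cover classified by $w_1(g)$. So we consider twists that lift to the simply connected space $\cK'=B\SO/B\String$. Put $P_p\coloneqq H^*(\cK')\cong H^*(K(\Z,4))$.

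\begin{defn}
Let $\cW_p\subset H^*(B\SO)=\Z/p[p_1,p_2,\dots]$ be the common kernel of the derivations $\partial_k\colon p_n\mapsto p_{n-k}$ for $k=(p^i-1)/2$, $i\ge1$, except that when $p=3$ the value $k=1$ is replaced by $k=3$. Let $\cB_p\subset\cA_p$ be the subalgebra generated by $Q_0,Q_1,Q_2,\dots$, together with $\cP^1$ when $p=3$.
\end{defn}

\begin{lem}\label{odd_alg}
The image of $P_p$ in $H^*(B\SO)$ lies in $\cW_p$. Proposition~\ref{MO_induced} and Lemma~\ref{shear} hold with $\cA_p$, $\cB_p$, $P_p$, $\cW_p$, and $\MSO$ in place of $\cA$, $\cA(2)$, $P$, $\cW$, and $\MO$.
\end{lem}

\begin{proof}
In terms of Chern roots $p_1=\sum_ix_i^2$, so the image of $P_p$ is generated by power sums $\sum_ix_i^{p^a+p^b}$ with $a\geq b\geq0$. These are primitive, and are $p$th powers when $b>0$. So $\partial_k$ kills all of them unless $2k=p^a+1$ for some $a$. None of the chosen values of $k$ has this form.

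The ring $H_*(\MSO)$ corepresents the odd series in $\mathbf S$, and the transpose of multiplication by $s_{2k}$ is $\pm2\partial_k$. The $Q_i$ generate a normal subalgebra of $\cA_p$ which lies in $\cB_p$ and acts trivially on $H^*(\MSO)$, so we may divide it out of both algebras. The dual of the quotient of $\cA_p$ corepresents $\mathbf G$. The dual of the quotient of $\cB_p$ corepresents the subgroup $\xi_1^3=\xi_2=\xi_3=\cdots=0$ when $p=3$, and the trivial subgroup otherwise. With this subgroup as $\mathbf G_2$, both proofs apply unchanged.
\end{proof}

The new feature is that $H^*(B\SO)$ is not flat over $P_p$, so~\eqref{EM} is unavailable. Instead, choose a free resolution $L_\bullet$ of $H^*(X)$ over the semidirect product $P_p\rtimes\cA_p$. Then $L_\bullet\otimes_{P_p}\cW_pU$ is a complex of free $\cB_p$-modules that models the derived tensor product. Below, Ext of this complex means the cohomology of $\Hom_{\cB_p}(L_\bullet\otimes_{P_p}\cW_pU,\Z/p)$.

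\begin{thm}\label{odd}
Let $X$ have finite type and let $g\colon X\to\cK'$. There is a strongly convergent spectral sequence of Adams type
\[
E_2^{s,t}=\Ext^{s,t}_{\cB_p}\bigl(H^*(X)\otimes^{\mathbb L}_{P_p}\cW_pU,\Z/p\bigr)\Longrightarrow\Omega^\String_{t-s}(X,g)^\wedge_p.
\]
\end{thm}

\begin{proof}
Work with local systems on $\cK'$, and write $H^*(\cF)$ for $H^*(\colim\cF)$. This functor is represented by the constant system $\underline H$ with fiber $H\Z/p$, and $H^*(\underline H)=P_p\rtimes\cA_p$. Let $\cF_0$ be obtained by applying $\Sigma^\infty_+$ to the homotopy fibers of $g$, so that $H^*(\cF_0)=H^*(X)$. Take $L_\bullet$ minimal, and realize it in the usual way by fiber sequences
\[
\cF_{s+1}\longrightarrow\cF_s\longrightarrow\cI_s,
\]
where $\cI_s$ is a sum of suspensions of $\underline H$ with $H^*(\cI_s)=\Sigma^{-s}L_s$. Since $\cK'$ is simply connected and $L_\bullet$ is minimal, the fibers of each $\cF_s$ are connective and of finite type.

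Apply the exact functor $\Phi(\cF)=\colim(\cF\wedge\cL)$ and complete at $p$. We have $\Phi(\cF_0)=M^\MString g$ and $\Phi(\underline H)=H\Z/p\wedge\MSO$. So $\Phi(\cI_s)$ is a sum of suspensions of $H\Z/p$, and the product map $H^*(\cI_s)\otimes_{P_p}H^*(\MSO)\to H^*(\Phi(\cI_s))$ is an isomorphism. The $E_1$-page of the resulting tower is therefore the complex
\[
\Hom_{\cA_p}(L_\bullet\otimes_{P_p}H^*(\MSO),\Z/p)\cong\Hom_{\cB_p}(L_\bullet\otimes_{P_p}\cW_pU,\Z/p),
\]
by Lemma~\ref{odd_alg}. This identifies the $E_2$-page.

For convergence, note that $\tau_{\le n}(\cF_s/p)$ is built by finitely many extensions from suspensions of $\underline H$, while every map $\cF_{s+1}/p\to\cF_s/p$ vanishes on $H^*$. Hence $\cF_{s+r}/p\to\tau_{\le n}(\cF_s/p)$ is null for large $r$. As $\Phi$ preserves connectivity, the tower $\{\pi_n\Phi(\cF_s/p)\}_s$ is pro-zero for each $n$, and so $\lim_s\Phi(\cF_s)^\wedge_p=0$. The spectral sequence thus converges conditionally. It is finite in each bidegree, so it converges strongly~\cite[Theorem 7.1]{Boa99}.
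\end{proof}

\section{Applications}\label{s:apps}

The first difference between $\MString$ and $\tmf$ is the Cayley plane $\OP^2=F_4/\Spin_9$. It is a $7$-connected $16$-manifold, hence string. It has signature $1$ and tangential Pontryagin numbers $p_2^2=36$ and $p_4=39$~\cite[\S19]{BH58}, so its normal Pontryagin number $p_4$ is $-3$. It has positive scalar curvature, so $\widehat A(\OP^2)=0$. A modular form of weight $8$ is determined by its constant term, and $\pi_{16}\tmf\cong\Z$, so $\sigma[\OP^2]=0$.

\subsection{Twisted string bordism in degrees $19$ and below}

\begin{thm}\label{low}
For every $g\colon X\to\cK$, the map $\sigma\colon\Omega^\String_n(X,g)\to\tmf_n(X,g)$ is surjective for $n\le19$. For $n\le18$ there is a natural isomorphism
\[
\Omega^\String_n(X,g)_{(2)}\cong\tmf_n(X,g)_{(2)}\oplus\ko_{n-16}(X,g)_{(2)}.
\]
\end{thm}

\begin{proof}[Proof at the prime $2$]
Anderson-Brown-Peterson~\cite[Theorem 2.1]{ABP67} show that the $\KO$-Pontryagin class $\pi^4\in\KO^0(B\SO)$ has filtration $16$. It therefore lifts to $\ko^{16}(B\SO)$. The Pontryagin character of $\pi^4$ begins with $p_4$, so the lift maps to $\pm p_4$ in $H^{16}(B\SO;\Z)$ modulo torsion. Pull the lift back to $\BO$ along $V\mapsto V-\det V$. As in~\cite{HJ20}, the Thom diagonal, the $\ko$-orientation, and this class give a map of local systems on $\cK$,
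\[
\Pi\colon\cL\longrightarrow\cL\wedge\BO_+\longrightarrow(\ko\wedge_\MString\cL)\wedge\Sigma^{16}\ko\longrightarrow\Sigma^{16}\ko\wedge_\MString\cL.
\]
It suffices to show that the map of fibers $(\sigma,\Pi)\colon\MString\to\tmf\vee\Sigma^{16}\ko$ is $2$-locally $19$-connected.

By Theorem~\ref{main} for a point and Proposition~\ref{W_gens}, $\sigma^*$ is injective with image $\cA U$, and through degree $19$ its cokernel is a single $\Z/2$ in degree $16$. In the same range $H^*(\Sigma^{16}\ko)$ is a single $\Z/2$ in degree $16$. The image of its generator is nonzero on $[\OP^2]$, because $p_4[\OP^2]$ is odd. Positive-degree elements of $\cA U$ vanish on all homotopy classes, so this image is not in $\cA U$. Hence $(\sigma,\Pi)^*$ is an isomorphism through degree $19$. The cofiber is connective and of finite type and has no mod $2$ cohomology through degree $19$, so its $2$-local homotopy groups vanish in that range.
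\end{proof}

At odd primes we need a lemma about oriented bordism.

\begin{lem}\label{cayley_inj}
For $p$ odd, $k\le2$, and any space $X$, multiplication by $[\OP^2]$ is injective on $\Omega^\SO_k(X)_{(p)}=H_k(X;\Z_{(p)})$.
\end{lem}

\begin{proof}
For $p\ge5$, capping with $p_2^2$ recovers $36$ times the original class. So let $p=3$. Crossing with a sphere, we may assume $k=2$. A nonzero class in $H_2(X;\Z_{(3)})$ can be sent to an element of order $3$ by a map $X\to K(\Z/3^\infty,2)$. Let $\iota$ be the fundamental class in $\Omega^\SO_2(K(\Z/3,2))$. It is enough to show that $[\OP^2]\iota$ has nonzero image in the Johnson-Wilson homology $E(2)_*K(\Z/3^j,2)$ for every $j$.

The Milnor number of $\OP^2$ is $2p_2^2-4p_4=-84$, which is divisible by $3$ exactly once. So $\OP^2$ is a polynomial generator of $\Omega^\SO_*\otimes\Z_{(3)}$~\cite[p.~180]{Sto68}, and it maps to $\pm v_2$ modulo $(3,v_1)$ in $\BP_*$. We use three results of Ravenel-Wilson~\cite{RW80}:
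\begin{enumerate}
\item the annihilator of $\iota$ in $\BP_*$ is $(3,v_1)$;
\item $K(\Z/3^j,2)$ is acyclic for $K(1)$, as it is for rational homology;
\item $K(2)_*K(\Z/3^j,2)$ is even, and $K(2)_*K(\Z/3,2)$ injects into it.
\end{enumerate}
By (1) and Landweber exactness, $[\OP^2]\iota=\pm v_2\iota$ is nonzero in $E(2)_{18}K(\Z/3,2)$.

Let $C$ be the stable cofiber of $K(\Z/3,2)\to K(\Z/3^j,2)$. By (2), $E(2)_*C$ is $3$-power torsion and $(E(2)/3)_*C$ is $v_1$-power torsion. If $E(2)_*C$ were nonzero in an odd degree, the two Bockstein sequences would make $(E(2)/3)_*C$ nonzero in an even degree, and then $K(2)_*C$ nonzero in an odd degree. This contradicts (3). So $E(2)_{19}C=0$, and $E(2)_{18}K(\Z/3,2)$ injects into $E(2)_{18}K(\Z/3^j,2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{low} at odd primes]
Localize at an odd prime $p$. Passing to a double cover as in \S\ref{s:odd}, we may assume $g$ lifts to $\cK'$. Let $F$ be the fiber of $\sigma\colon\MString\to\tmf$. The map $\sigma$ is bijective on homotopy groups through degree $15$~\cite[Theorem 2.1]{Hil09} and surjective in all degrees~\cite{Dev19}. Also $\Omega_n^\String$ has no odd torsion for $16\le n\le18$~\cite{Gia71,HR95}. Comparing ranks, the only nonzero homotopy group of $F$ through degree $18$ is $\pi_{16}F=\Z_{(p)}$. It is generated by $[\OP^2]$, since the signature is $1$.

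The $\MString$-module map $[\OP^2]\colon\Sigma^{16}\MString\to F$ is thus an equivalence on $\tau_{\le18}$. For $n\le19$ we get an exact sequence
\[
\Omega^\String_n(X,g)\overset\sigma\longrightarrow\tmf_n(X,g)\longrightarrow\Omega^\String_{n-17}(X,g)\xrightarrow{[\OP^2]}\Omega^\String_{n-1}(X,g).
\]
The forgetful map $\Omega^\String_k(X,g)\to\Omega^\SO_k(X)$ is an isomorphism for $k\le2$. So the last arrow is injective by Lemma~\ref{cayley_inj}, and $\sigma$ is surjective.
\end{proof}

\subsection{A twisted $\tmf$-class that no manifold represents}

Let $d_k\colon K(\Z/2^k,3)\to K(\Z,4)\to\cK$ be the integral Bockstein followed by $g_4$, and let $h\colon S^2\to\BO\to\cK$ be the twist given by the Hopf bundle.

\begin{thm}\label{twenty}
For some $k$, the map $\sigma\colon\Omega^\String_{20}(X,g)\to\tmf_{20}(X,g)$ is not surjective for
\[
X=K(\Z/2^k,3)\times S^2,\qquad g=d_k+h.
\]
\end{thm}

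Crossing with a sphere gives examples in every degree above $20$. The proof comes from the action of $\cA(2)$ on $w_8^2$, the first generator of $\cW$. In $H^*(B\Spin)$ the Wu formula gives $\Sq^1w_8=w_9=0$ and $\Sq^2w_8=w_{10}$, so in $H^*(\MSpin)$,
\begin{equation}\label{relation}
\Sq^2(w_8^2U)=0,\qquad\Sq^4(w_8^2U)=w_4w_8^2U+w_{10}^2U.
\end{equation}
It also gives $w_{10}=\Sq^4\Sq^2w_4+w_4\Sq^2w_4$. Let $\iota\in H^4(K(\Z,4))$ be the generator, and recall $T$ from Example~\ref{universal}. Then
\begin{equation}\label{omega}
w_{10}^2U=\sigma^*\omega,\qquad\omega\coloneqq(\Sq^4\Sq^2\iota+\iota\,\Sq^2\iota)^2U\in H^{20}(T).
\end{equation}
So the last term of~\eqref{relation} attaches the new generator to the submodule $M_\tmf(g_4)$.

For the rest of this subsection we localize at $2$. The Thom spectrum of the Hopf bundle, normalized to rank zero, is $C\eta$. Let $e$ generate $H^0(C\eta;\Z)$. For $N\in\pi_{20}(\MSpin\wedge C\eta)$ and a characteristic class $z$ of degree $20$, put $z[N]\coloneqq\langle zU\otimes e,N\rangle$.

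\begin{lem}\label{congruence}
For every $N\in\pi_{20}(\MSpin\wedge C\eta)$, we have $\langle\omega\otimes e,\sigma N\rangle\equiv\lambda p_4[N]\pmod2$.
\end{lem}

\begin{proof}
By~\eqref{relation} and the Cartan formula, $\Sq^4(w_8^2U\otimes e)=(w_4w_8^2+w_{10}^2)U\otimes e$. This class vanishes on homotopy classes, so $w_{10}^2[N]=w_4w_8^2[N]$. Now use~\eqref{omega} and the congruences $\lambda\equiv w_4$ and $p_4\equiv w_8^2$.
\end{proof}

\begin{lem}\label{half}
There is a class $N\in\pi_{20}(\MSpin\wedge C\eta)$ such that $\lambda p_4[N]$ is odd and $\sigma N\in\pi_{20}(T\wedge C\eta)$ is torsion.
\end{lem}

The class $N$ will be half of a Cayley plane bundle. Such bundles are well known to lie in the kernel of the Witten genus; see McTague~\cite{McT14} for the history.

\begin{proof}
Let $Y\to S^4$ be the pullback of the $\OP^2$-bundle $B\Spin_9\to BF_4$ along a generator of $\pi_4BF_4$. This is a $3$-connected $20$-manifold, and it is stably tangent to the bundle associated to the spin representation of $\Spin_9$. That representation restricts on $\Spin_8$ to the sum of the two half-spin representations. By triality, its class $\lambda$ is twice a generator of $H^4(B\Spin_9;\Z)\cong H^4(BF_4;\Z)$. So $\lambda(Y)$ is twice the pullback of a generator of $H^4(S^4;\Z)$. Orienting $Y$ suitably, we get
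\begin{equation}\label{Ynumbers}
\lambda z[Y]=2\,z[\OP^2]
\end{equation}
for every polynomial $z$ of degree $16$ in the Pontryagin classes. In particular $\lambda p_4[Y]\equiv2\pmod4$.

Next we show that $\sigma[Y]\in\pi_{20}T$ is torsion. By~\eqref{Ynumbers}, there is an $r\in\Q$ such that all Pontryagin numbers of $[Y]-r[\mathrm{K3}\times\OP^2]$ involving $p_1$ vanish. This difference is therefore the image of a class $y\in\Omega^\String_{20}\otimes\Q$. Shrinking the fibers gives $Y$ a metric of positive scalar curvature, so $\widehat A(Y)=0$, and hence $\widehat A(y)=0$. A modular form of weight $10$ is determined by its constant term, so $\sigma y=0$ in $\pi_{20}\tmf\otimes\Q$. Thus $[Y]$ lies rationally in the ideal of $\pi_*\MSpin$ generated by $y$ and $[\OP^2]$. Both act as zero on the rational homotopy of the $\tmf$-module $T$, so $\sigma[Y]$ is torsion.

Finally we divide by $2$. By~\cite{ABP67}, $\MSpin$ is a sum of suspensions of $H\Z/2$ and of covers $\tau_{\ge m}\KO$ with $m\equiv0$ or $2\pmod 8$. The covers that contribute to $\pi_{20}$ have $m\le18$. For these, the five lemma and Wood's equivalence $\KO\wedge C\eta\simeq\KU$ identify
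\[
\pi_{20}(\tau_{\ge m}\KO)\longrightarrow\pi_{20}(\tau_{\ge m}\KO\wedge C\eta)
\]
with the complexification map $\pi_{20}\KO\to\pi_{20}\KU$, which is multiplication by $2$ on $\Z$. So the image of $[Y]$ in $\pi_{20}(\MSpin\wedge C\eta)$ equals $2N$ plus a torsion class, for some $N$. This $N$ has both required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twenty}]
For $R=\MString$ or $\tmf$ we have $M^R(d_k+h)\simeq M^Rd_k\wedge C\eta$, compatibly with $\sigma$. The map $\colim_kK(\Z/2^k,3)\to K(\Z,4)$ has fiber $K(\Z[1/2],3)$, which is mod $2$ acyclic. So the cofiber of
\[
\colim_kM^\tmf d_k\wedge C\eta\longrightarrow T\wedge C\eta
\]
is connective with trivial mod $2$ homology, and its homotopy groups are rational vector spaces. The torsion class $\sigma N$ of Lemma~\ref{half} maps to zero there. It therefore lifts, for some $k$, to a class $x\in\pi_{20}(M^\tmf d_k\wedge C\eta)=\tmf_{20}(X,g)$.

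Suppose $x$ comes from $\Omega^\String_{20}(X,g)$, and let $N'$ be the image in $\pi_{20}(\MSpin\wedge C\eta)$ of a preimage. Then $\sigma N'=\sigma N$, so $\lambda p_4[N']$ is odd by Lemmas~\ref{congruence} and~\ref{half}. But $\lambda$ pulls back to a torsion class on $K(\Z/2^k,3)\times_\cK\BO$, so $\lambda p_4[N']=0$. This is a contradiction.
\end{proof}

\begin{rem}
Since $\Sigma^\infty\mathbb{CP}^2\simeq\Sigma^2C\eta$, the same class shows that surjectivity fails in degree $22$ for $K(\Z/2^k,3)\times\mathbb{CP}^2$ with the twist $d_k$, which is an ordinary degree-$4$ cohomology class.
\end{rem}

\subsection{There is no twisted Anderson-Brown-Peterson splitting}

We need the $\Sq^1$-homology of $H^*(\MSpin)$, which was computed in~\cite{ABP67}. We recall the computation with a particular choice of generators. The ring $H^*(B\Spin)$ is polynomial on the $w_k$ with $\alpha(k-1)\ge2$. For each even $k\ge4$ choose a class $z_k\equiv w_k$ modulo decomposables, as follows.
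\begin{itemize}
\item If $k$ is a power of $2$, let $z_k$ be the Wu class, which satisfies $\Sq^1z_k=0$ in $H^*(B\Spin)$. In particular $z_4=w_4$.
\item If $k=2^i+2$ with $i\ge2$, let $z_k$ be the image of the class $\theta_k$ of Lemma~\ref{stong}.
\item Otherwise let $z_k=w_k$.
\end{itemize}
The $z_k$, together with the classes $\Sq^1z_k\equiv w_{k+1}$ for $k$ not a power of $2$, are polynomial generators of $H^*(B\Spin)$. Since $\Sq^1U=0$, the K\"unneth formula gives
\begin{equation}\label{Q0}
H(H^*(\MSpin);\Sq^1)=\Z/2[z_4,z_8,z_{16},\dots]\otimes\Z/2[z_k^2:k\text{ even, not a power of }2]\cdot U.
\end{equation}
This is concentrated in degrees divisible by $4$.

\begin{cor}\label{no_product}
Let $W$ be any $\cA(2)$-module with $H^*(\MString)\cong\cA\otimes_{\cA(2)}W$. Then for all large $s$,
\[
\Ext^{s,s+21}_{\cA(2)}(M_\tmf(g_4)\otimes W,\Z/2)\ne0,\qquad\text{whereas}\qquad\Ext^{s,s+21}_{\cA(2)}(M_\String(g_4),\Z/2)=0.
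\]
\end{cor}

\begin{proof}
Let $M$ be a connective $\cA$-module of finite type and fix $n$. For large $s$, Adams' vanishing theorem~\cite{Ada66} implies that $\Ext_\cA^{s,s+n}(M,\Z/2)$ is dual to $H^n(M;\Sq^1)$. With Theorem~\ref{main} and~\eqref{Q0}, this gives the second claim.

Comparing Poincar\'e series shows that $W$ is $\Z/2$ in degree $0$ and vanishes in degrees $1$ through $15$. So $\Z/2$ is an $\cA(2)$-module summand of $W$. By~\eqref{extended}, it is enough to show $H^{21}(H^*(T);\Sq^1)\ne0$. If this group vanished, the $\Sq^1$-cycle $\omega$ would support no higher Bockstein, so it would lift to $H^{20}(T;\Z_{(2)})$. Then $\omega\otimes e$ would vanish on the torsion class $\sigma N$, contradicting Lemmas~\ref{congruence} and~\ref{half}.
\end{proof}

Theorem~\ref{twenty} already shows that $\sigma$ has no section compatible with twists. One might still hope to split twisted string bordism into other familiar pieces, or by other maps. The last theorem rules this out.

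\begin{thm}\label{no_split}
Let $\cF$ be a retract of the local system $(g_4^*\cL)_{(2)}$ on $K(\Z,4)$, and let $E$ be its fiber. Then
\[
\sum_n\dim(\pi_nE\otimes\Q)\,t^n=m(t)\prod_{i\ge3}\frac1{1-t^{2^i+4}}
\]
for a power series $m(t)$ with nonnegative integer coefficients. In particular, unless $E$ is rationally trivial, the ranks of the groups $\pi_nE$ are not bounded by any polynomial in $n$.
\end{thm}

\begin{proof}
Let $Z=\colim\cF$, which is a retract of $\MSpin_{(2)}$. Consider the subalgebra
\[
S=\Z/2[\iota,\theta_6^2,\theta_{10}^2,\theta_{18}^2,\dots]\subset H^*(K(\Z,4))
\]
generated by $\iota$ and the classes $\theta_{2^i+2}^2$ for $i\ge2$. It consists of $\Sq^1$-cycles, so it acts on $\Sq^1$-homology. Because the retraction is a map of local systems, $H(H^*(Z);\Sq^1)$ is an $S$-module summand of~\eqref{Q0}.

The generators of $S$ map to distinct polynomial generators in~\eqref{Q0}, so that module is free over $S$. A bounded-below projective module over a connected graded algebra is free. Hence $H(H^*(Z);\Sq^1)$ is free over $S$, and its Poincar\'e series has the form
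\begin{equation}\label{series}
m(t)\cdot\frac1{1-t^4}\prod_{i\ge3}\frac1{1-t^{2^i+4}},
\end{equation}
where $m(t)$ counts a basis.

This homology is concentrated in even degrees, so the Bockstein spectral sequence of $Z$ collapses. Thus~\eqref{series} is also the Poincar\'e series of $\pi_*Z\otimes\Q$. The spectral sequence $H_*(K(\Z,4);\pi_*E\otimes\Q)\Rightarrow\pi_*Z\otimes\Q$ collapses too, since $\pi_*E\otimes\Q$ is a summand of $\pi_*\MString\otimes\Q$ and so is even. Dividing~\eqref{series} by the rational Poincar\'e series $(1-t^4)^{-1}$ of $K(\Z,4)$ gives the formula. The last assertion holds because the product has infinitely many factors.
\end{proof}

The ranks of the homotopy groups of $\tmf$, $\tmf_0(3)$, $\tmf_1(3)$, $\ko$, and $H\Z$ grow at most linearly. So no suspension of any of them is the fiber of a summand of $2$-local twisted string bordism, however it is made into a local system on $K(\Z,4)$.

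\end{document}
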